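# Equivalence in Probabilistic NetKAT is Undecidable

Claude

*Autonomous unpublished manuscript*

**Abstract.** Probabilistic NetKAT is a language for network programs that flip coins, copy packets and record their routes. Earlier work left open whether equivalence of its programs is decidable. We show that it is $\Pi^0_1$-complete, so that no effective proof system for it is sound and complete. We also show that equivalence is decidable as soon as one of the two programs is single-valued, a decidable property that all while programs enjoy. Both results come from reading a program as a random matrix, in which one random flow of control is shared by all the packets in flight.

## 1 Introduction

Kleene algebra has become a standard tool for reasoning about networks. The language NetKAT [1] owes much of its success to two facts: program equivalence is decidable, and it has a complete axiomatisation. Its probabilistic extension ProbNetKAT [4, 12], designed for randomised routing and link failures, has been harder to analyse. Equivalence is decidable for programs that do not record routes [13, 14]. Kahn [8] proved several neighbouring problems undecidable, including emptiness of the intersection of supports and certain bounds on distributions and comparisons between programs. Equivalence for the full language is left open in [8, 13] and, to the best of our knowledge, has remained so.

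In this paper, we settle the question. Our approach resembles an idea of Bonchi, Di Giorgio and Di Lavore [3], who separate control flow from data flow by means of two monoidal products, the one for data distributing over the one for control. In their *tape diagrams*, a tape is a path of control and the wires inside it are data. When a tape branches or loops, all of its wires take the same turn. The key observation is that packets in ProbNetKAT behave like these wires, since a coin is flipped once for all the packets that reach it. We use this point of view in Section 5, but none of our proofs depends on the results of [3].

We first make the observation precise: a program is a random matrix of languages, and two programs are equivalent exactly when their matrices have the same law. Everything then depends on how many wires a tape has to carry.

Our first contribution concerns loops that keep creating wires. Their coins draw a random word, and the packets run a nondeterministic transducer on that word. This makes equivalence $\Pi^0_1$-complete. Hardness already holds for programs with fifteen packets, fair coins, one loop and almost surely finite outputs.

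Our second contribution concerns *single-valued* programs, which never deliver two different histories with the same source and destination packets. Such a program may still copy packets without bound, but we show that a fixed number of wires suffices to describe its output. Distributivity then turns the program into a weighted multitape automaton, and a theorem of Harju and Karhumäki [7] applies. As a consequence, equivalence is decidable for the guarded fragment with histories, on arbitrary sets of input packets. The guarded fragment studied in [14] has no histories.

**Structure of the paper.** Section 2 recalls ProbNetKAT. Section 3 represents programs by random matrices (Proposition 3.2). Section 4 proves undecidability (Theorem 4.1) and rules out complete axiomatisations (Corollary 4.4). In Section 5, we decide single-valuedness (Proposition 5.5) and equivalence to a single-valued program (Theorem 5.8). Section 6 applies this to while programs. Three routine proofs are in the appendices.

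## 2 Probabilistic NetKAT

We begin by recalling the language from [4, 12]. A *packet* assigns to each of finitely many fields a value from a finite range. We write $\mathrm{Pk}$ for the finite set of packets, ranged over by $\pi,\kappa,\rho$. A *history* is a nonempty word over $\mathrm{Pk}$, and $H$ is the set of histories. We write histories with the oldest packet first, so the last letter is the current packet.

Tests and programs are given by the following grammar, where $r$ is rational. We assume $0<r<1$, since the other choices can be removed.

$$
\begin{aligned}
t &::= \mathsf{drop}\mid \mathsf{skip}\mid f=n\mid \neg t\mid t\vee t\mid t\wedge t\\
p &::= t\mid f\leftarrow n\mid \mathsf{dup}\mid p\mathbin{\&}p\mid p\,;p\mid p\oplus_r p\mid p^*
\end{aligned}
$$

A program $p$ sends each set $a\subseteq H$ to a probability measure $[\![p]\!](a)$ on $2^H$, which carries the product $\sigma$-algebra. The three kinds of *primitive* program are deterministic and act on each $h\pi\in a$ separately. A test keeps $h\pi$ if $\pi$ satisfies it and discards it otherwise. The assignment $f\leftarrow n$ updates the field $f$ of $\pi$, and $\mathsf{dup}$ produces $h\pi\pi$. The other constructs are interpreted as follows.

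- $[\![p\mathbin{\&}q]\!](a)$ is the law of $b\cup c$, for $b$ and $c$ drawn independently from $[\![p]\!](a)$ and $[\![q]\!](a)$.
- $[\![p;q]\!](a)$ is the law of $c$, for $b$ drawn from $[\![p]\!](a)$ and then $c$ drawn from $[\![q]\!](b)$.
- $[\![p\oplus_r q]\!](a)=r\,[\![p]\!](a)+(1-r)\,[\![q]\!](a)$.
- $[\![p^*]\!](a)$ is the law of $\bigcup_n c_n$, for the Markov chain in which $c_0=a$ and $c_{n+1}$ is drawn from $[\![p]\!](c_n)$.

**Definition 2.1.** Programs $p$ and $q$ are *equivalent*, written $p\equiv q$, if $[\![p]\!](a)=[\![q]\!](a)$ for all $a\subseteq H$.

Conditionals and while loops are abbreviations:

$$
\mathsf{if}\ t\ \mathsf{then}\ p\ \mathsf{else}\ q\;=\;(t;p)\mathbin{\&}(\neg t;q),\qquad \mathsf{while}\ t\ \mathsf{do}\ p\;=\;(t;p)^*;\neg t .
$$

**Example 2.2.** Take one field $f$ with values $0$ and $1$, and let $p=(f\leftarrow0)\oplus_{1/2}(f\leftarrow1)$. The programs $p$ and $\mathsf{if}\ f=0\ \mathsf{then}\ p\ \mathsf{else}\ p$ agree on every singleton input. On the input $\{0,1\}$, the first always returns a singleton, because both packets obey the same coin. The second returns $\{0,1\}$ with probability $1/2$.

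## 3 Programs as Random Matrices

The coins of a program do not depend on its input. In this section, we use this fact to separate the random control from its effect on packets.

### 3.1 From Programs to Matrices

Let $\mathbf M$ be the set of $\mathrm{Pk}\times\mathrm{Pk}$ matrices whose entries are subsets of $\mathrm{Pk}^*$. This is the matrix construction of [3, Section 6], applied to the Kleene algebra of languages. Unions are taken entrywise, products are given by $(TT')_{\pi\rho}=\bigcup_\kappa T_{\pi\kappa}T'_{\kappa\rho}$, and $1$ is the identity matrix.

We identify $T$ with the set of triples $(\pi,w,\rho)$ such that $w\in T_{\pi\rho}$, and give $\mathbf M$ the corresponding product $\sigma$-algebra. A matrix acts on a set of histories by

$$
aT=\{hw\rho \mid h\pi\in a,\ w\in T_{\pi\rho}\}.
$$

This action preserves arbitrary unions of matrices and satisfies $a1=a$ and $(aT)T'=a(TT')$.

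**Definition 3.1.** The random matrix $T_p$ of a program $p$ is defined inductively. For primitives it is constant:

$$
T_t=\{(\pi,\varepsilon,\pi)\mid \pi\text{ satisfies }t\},\quad
T_{f\leftarrow n}=\{(\pi,\varepsilon,\pi[f:=n])\mid\pi\in\mathrm{Pk}\},\quad
T_{\mathsf{dup}}=\{(\pi,\pi,\pi)\mid\pi\in\mathrm{Pk}\}.
$$

For independent $T_p$ and $T_q$, and independent copies $T_1,T_2,\dots$ of $T_p$,

$$
T_{p\mathbin{\&}q}=T_p\cup T_q,\qquad T_{p;q}=T_pT_q,\qquad T_{p^*}=\bigcup_{n\ge0}T_1\cdots T_n .
$$

Finally, $T_{p\oplus_rq}$ is $T_p$ or $T_q$, according to an independent coin of bias $r$.

**Proposition 3.2.** *For all $p$ and $a$, the law of $aT_p$ is $[\![p]\!](a)$. Moreover, $p\equiv q$ if and only if $T_p$ and $T_q$ have the same law.*

The proof is in Appendix A.

### 3.2 Two Finite Quotients

The *shape* of a matrix is the relation $\beta(T)=\{(\pi,\rho)\mid T_{\pi\rho}\neq\emptyset\}$. Its *truncation* $\tau_L(T)$ keeps only the words of length at most $L$. Shapes are multiplied by relational composition, and truncated matrices by multiplying and truncating again. Both maps have finite range and preserve $1$, products and arbitrary unions.

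The next lemma follows the Markov chain method used in [13] for programs without $\mathsf{dup}$. It is also proved in Appendix A.

**Lemma 3.3.** *Let $\varphi$ be $\beta$ or some $\tau_L$, and let $P,A,b$ be in its range. For every program $p$, the numbers*

$$
\Pr[\varphi(T_p)=b]\qquad\text{and}\qquad
\lambda^\varphi_p(P,A;b)=\Pr\Big[A\cup\bigcup_{n\ge1}P\,\varphi(T_1\cdots T_n)=b\Big]
$$

*are rational and computable, where the $T_j$ are independent copies of $T_p$.*

**Corollary 3.4.** *Inequivalence of programs is recursively enumerable.*

*Proof.* The law of a random matrix is determined by the events that mention finitely many triples, hence by the laws of its truncations. By Proposition 3.2, $p\not\equiv q$ if and only if $\tau_L(T_p)$ and $\tau_L(T_q)$ have different laws for some $L$. For each $L$, this is decidable by Lemma 3.3. ∎

## 4 Equivalence is Undecidable

We can now state the main result.

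**Theorem 4.1.** *Equivalence of ProbNetKAT programs is $\Pi^0_1$-complete. It remains so for programs over one field with fifteen values that use only fair coins, contain a single star, and have almost surely finite matrices.*

We reduce from Post's correspondence problem [10]. An instance is a pair of morphisms $g,h\colon\{1,\dots,n\}^*\to B^*$, where $B=\{0,1\}$. A solution is a nonempty word $w$ with $g(w)=h(w)$. The set of instances without a solution is $\Pi^0_1$-complete.

Kahn [8] already encodes this problem by letting random choices select the word $w$. To reach equivalence, we have the packets produce every short word *other than* $g(w)$, and every short word other than $h(w)$. Complementing in this way is the classical device behind Griffiths' undecidability theorem for nondeterministic transducers [6].

### 4.1 Matrices that Avoid a Word

Fix an instance, and let $\ell$ bound the lengths of all $g(i)$ and $h(i)$. We write $B^{\le m}$ for the set of words over $B$ of length at most $m$. For $x\in B^{\le\ell}$ and a *mode* $s\in\{<,>,\neq\}$, define two subsets of $B^{\le\ell}$ by the following conditions on $v$.

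| $s$ | $v\in C_s(x)$ | $v\in D_s(x)$ |
|---|---|---|
| $<$ | $\lvert v\rvert\le\lvert x\rvert$ | $\lvert v\rvert<\lvert x\rvert$ |
| $>$ | $\lvert v\rvert\ge\lvert x\rvert$ | $\lvert v\rvert>\lvert x\rvert$ |
| $\neq$ | $\lvert v\rvert=\lvert x\rvert$ | $\lvert v\rvert=\lvert x\rvert$ and $v\neq x$ |

Arrange them in the matrix

$$
K_s(x)=\begin{pmatrix}C_s(x)&D_s(x)\\ \emptyset&C_s(x)\end{pmatrix}.
$$

**Lemma 4.2.** *Let $m\ge1$ and $x_1,\dots,x_m\in B^{\le\ell}$. The union, over the three modes $s$, of the upper right entries of $K_s(x_1)\cdots K_s(x_m)$ is $B^{\le\ell m}\setminus\{x_1\cdots x_m\}$.*

*Proof.* Put $x=x_1\cdots x_m$. The upper right entry consists of the words $v_1\cdots v_m$ with $v_j\in C_s(x_j)$ for all $j$ and $v_j\in D_s(x_j)$ for some $j$.

In mode $<$, the lengths $|v_j|$ range independently over $[0,|x_j|]$, and at least one is below its maximum. The entry is therefore the set of words shorter than $x$. In mode $>$, they range over $[|x_j|,\ell]$, and at least one is above its minimum. This gives the words of $B^{\le\ell m}$ that are longer than $x$. In mode $\neq$, we obtain the words of length $|x|$ that differ from $x$. ∎

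**Lemma 4.3.** *Suppose that there is a single field $f$. Every finite matrix $M$ is $T_p$ for a program $p$ without coins or stars.*

*Proof.* The program

$$
(f=\pi);\ (f\leftarrow w_1);\mathsf{dup};\ \cdots;\ (f\leftarrow w_m);\mathsf{dup};\ (f\leftarrow\rho)
$$

has the matrix $\{(\pi,w_1\cdots w_m,\rho)\}$. Combine these programs with $\&$, and use $\mathsf{drop}$ if $M$ is empty. ∎

We use the same name for a finite matrix and its program.

### 4.2 Proof of Theorem 4.1

Membership in $\Pi^0_1$ is Corollary 3.4. For hardness, take fifteen packets: $0$, $1$, $u$, and the triples $(\phi,s,e)$ with $\phi\in\{g,h\}$, $s$ a mode and $e\in\{1,2\}$. In particular $B\subseteq\mathrm{Pk}$. Define the following finite matrices, in which every entry not mentioned is empty.

- For $1\le i\le n$, the matrix $M_i$ has the block $K_s(\phi(i))$ on the packets $(\phi,s,1),(\phi,s,2)$, for each $\phi$ and $s$. Its entry at $(u,u)$ is $B^{\le\ell}$.
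- $I$ has $\{\varepsilon\}$ from $0$ to each $(\phi,s,1)$.
- $J=I\cup\{(0,\varepsilon,u)\}$.
- $E$ has $\{\varepsilon\}$ from $u$ to $1$, and from each $(\phi,s,2)$ to $1$.

Let $G=M_1\oplus_{1/2}(M_2\oplus_{1/2}(\cdots\oplus_{1/2}M_n))$, and put

$$
p=I;\,G;\,(G\oplus_{1/2}E)^*;\,(f=1),\qquad
q=J;\,G;\,(G\oplus_{1/2}E)^*;\,(f=1).
$$

The two programs differ only in a deterministic prefix, so we can construct $T_p$ and $T_q$ from the same coins. Almost surely, the loop eventually draws $E$. Let $W=i_1\cdots i_m$ list the indices of the matrices $M_i$ drawn before the first $E$, including the one drawn outside the loop. Then $W$ is nonempty, and each nonempty word is the value of $W$ with positive probability.

Consider the partial products in the union that defines $T_p$ or $T_q$. Before the first $E$, column $1$ is empty, so the final test discards them. Just after the first $E$, only column $1$ can be nonempty. Since row $1$ of $E$ and of every $M_i$ is empty, all later products are empty. Hence, almost surely,

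$$
T_p=I\,M_{i_1}\cdots M_{i_m}E,\qquad T_q=J\,M_{i_1}\cdots M_{i_m}E .
$$

Both matrices are finite and are empty outside the entry $(0,1)$. By Lemma 4.2, these entries are respectively

$$
X=\big(B^{\le\ell m}\setminus\{g(W)\}\big)\cup\big(B^{\le\ell m}\setminus\{h(W)\}\big),\qquad
Y=X\cup B^{\le\ell m}=B^{\le\ell m}.
$$

If the instance has no solution, then $g(W)\neq h(W)$, so $X=Y$ almost surely. Thus $p\equiv q$ by Proposition 3.2.

If $w$ is a solution, put $v=g(w)=h(w)$. We have $X\subseteq Y$ almost surely, and $v\in Y\setminus X$ when $W=w$. Therefore

$$
\Pr[v\in Y]-\Pr[v\in X]\ \ge\ \Pr[W=w]\ >\ 0,
$$

and $p\not\equiv q$. ∎

**Corollary 4.4.** *No proof system with a recursively enumerable set of theorems is sound and complete for equivalence.*

*Proof.* Together with Corollary 3.4, such a system would make equivalence decidable. ∎

In particular, finitely many equations and Horn rules, such as the induction rules of Kleene algebra or the uniformity rules of [3], cannot suffice.

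**Remark 4.5.** The proof also applies to a much coarser comparison. It is undecidable whether two programs, run on the single packet $0$, output each individual history with the same probability.

## 5 Tapes with Finitely Many Wires

The programs of Section 4 produce unboundedly many histories between the same two packets. In this section, we show that equivalence is decidable when there is at most one.

**Definition 5.1.** A program $p$ is *single-valued* if, almost surely, every entry of $T_p$ contains at most one word.

By Proposition 3.2, this property is invariant under equivalence. It places no bound on the number of copies made during a run, nor on the number of ways in which a history is produced.

### 5.1 Weighted Automata with Several Wires

Let $I$ be a finite set of *wires*. What automata theory calls a tape is thus a wire here. A *series* on $I$ is a map $(\mathrm{Pk}^*)^I\to[0,\infty]$. Series are added pointwise and multiplied by convolution, with tuples concatenated componentwise. A series on a subset of $I$ is regarded as a series on $I$ that writes $\varepsilon$ on the other wires. We write $\otimes$ for the product of series on disjoint sets of wires.

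An *automaton* on $I$ has finitely many states, one initial state and a final weight for each state. It has finitely many edges, each labelled by a weight and a tuple in $(\mathrm{Pk}^*)^I$. All weights are nonnegative rationals. Its series sends $\bar w$ to the total weight of the paths from the initial state that spell $\bar w$, final weights included. Such series are called *rational*.

Rational series are effectively closed under sums, products and multiplication by nonnegative rationals. We may also label edges by rational series, since such an edge can be replaced by an automaton.

**Theorem 5.2** (Harju and Karhumäki [7]; see also [15]). *Given two nondeterministic finite automata with $k$ tapes, each transition of which reads one letter from one tape, it is decidable whether every $k$-tuple of words has the same number of accepting runs in both.*

Appendix B derives the form that we need.

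**Lemma 5.3.** *Equality of two rational series with finite coefficients, given by automata, is decidable.*

### 5.2 Two Wires Decide Single-Valuedness

For $T,T'\in\mathbf M$, let $T\otimes T'$ be the $\mathrm{Pk}^2\times\mathrm{Pk}^2$ matrix whose entry at $((\pi,\pi'),(\rho,\rho'))$ is $T_{\pi\rho}\times T'_{\pi'\rho'}$. This operation distributes over unions, and $(TU)\otimes(T'U')=(T\otimes T')(U\otimes U')$.

The *support* of a random matrix has, in each entry, the elements that occur there with positive probability. Let $R_1(p)$ be the support of $T_p$ and $R_2(p)$ the support of $T_p\otimes T_p$. In the latter, both factors are the same sample.

**Lemma 5.4.** *The entries of $R_1(p)$ and $R_2(p)$ are, effectively, regular languages and rational relations respectively.*

*Proof.* Taking supports commutes with countable unions. For independent matrices, it also commutes with products and with $\otimes$. Thus, for $i=1,2$,

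$$
\begin{aligned}
R_i(p;q)&=R_i(p)R_i(q), & R_i(p\oplus_rq)&=R_i(p)\cup R_i(q),\\
R_1(p\mathbin{\&}q)&=R_1(p)\cup R_1(q), & R_1(p^*)&=R_1(p)^*.
\end{aligned}
$$

By distributivity,

$$
R_2(p\mathbin{\&}q)=R_2(p)\cup R_2(q)\cup\big(R_1(p)\otimes R_1(q)\big)\cup\big(R_1(q)\otimes R_1(p)\big).
$$

For the star, $T_{p^*}\otimes T_{p^*}$ is the union of all $(T_1\cdots T_n)\otimes(T_1\cdots T_m)$. When $n\le m$, this term is

$$
(T_1\otimes T_1)\cdots(T_n\otimes T_n)\,(1\otimes T_{n+1}\cdots T_m),
$$

a product of independent factors. The case $n\ge m$ is symmetric. Hence

$$
R_2(p^*)=R_2(p)^*\,\big((1\otimes R_1(p)^*)\cup(R_1(p)^*\otimes1)\big).
$$

The matrices of primitives are finite, and all the operations above effectively preserve rationality. ∎

The last equation describes two wires that go round a loop together until one of them leaves. It is a probabilistic refinement of the law $(a\otimes b)^*\le a^*\otimes b^*$ of [3, Section 7].

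**Proposition 5.5.** *It is decidable whether a program is single-valued.*

*Proof.* There are countably many pairs of words. So $p$ is single-valued if and only if each entry of $R_2(p)$ at a position $((\pi,\pi),(\rho,\rho))$ is contained in the identity relation. A relation is contained in the identity exactly when its union with the identity is a function. Functionality of rational relations is decidable [2, 11]. ∎

### 5.3 Selecting One Wire for Each Entry

Summing over all routes would count a history once for each way of producing it. We avoid this by selecting one route for each nonempty entry. As in the classical uniformisation of rational relations [5], the selection uses only finite information, here the shapes.

Fix a linear order on $\mathrm{Pk}$. For shapes $b,d$ and $(\pi,\rho)\in bd$, let $\operatorname{mid}(b,d;\pi,\rho)$ be the least $\kappa$ such that $(\pi,\kappa)\in b$ and $(\kappa,\rho)\in d$.

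**Definition 5.6.** The *selector* $S_p$ is a random function, constructed jointly with $T_p$, that assigns to each $(\pi,\rho)\in\beta(T_p)$ a word $S_p(\pi,\rho)\in(T_p)_{\pi\rho}$.

- For a primitive, it is the only word of the entry.
- For $p\oplus_rq$, it is the selector of the chosen branch.
- For $p\mathbin{\&}q$, it is $S_p(\pi,\rho)$ if $(\pi,\rho)\in\beta(T_p)$, and $S_q(\pi,\rho)$ otherwise.
- For $p;q$, it is $S_p(\pi,\kappa)S_q(\kappa,\rho)$, where $\kappa=\operatorname{mid}(\beta(T_p),\beta(T_q);\pi,\rho)$.
- For $p^*$, take independent copies $(T_j,S_j)$ of $(T_p,S_p)$. Put $d_j=\beta(T_j)$ and $P_j=d_1\cdots d_j$, with $P_0=1$. Let $n$ be least such that $(\pi,\rho)\in P_n$. Define, backwards,
$$
\kappa_n=\rho,\qquad \kappa_{j-1}=\operatorname{mid}(P_{j-1},d_j;\pi,\kappa_j).\tag{1}
$$
Then $(\pi,\kappa_j)\in P_j$ for all $j\le n$, so $\kappa_0=\pi$. The selected word is $S_1(\kappa_0,\kappa_1)\cdots S_n(\kappa_{n-1},\kappa_n)$.

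A *query* is a finite family $c=(c_i)_{i\in I}$ of pairs $c_i=(\pi_i,\rho_i)$, with repetitions allowed. For a shape $b$, define a series on $I$ by

$$
F_p(b,c)(\bar w)=\Pr\big[\beta(T_p)=b\text{ and }S_p(c_i)=w_i\text{ for all }i\in I\big].
$$

This series is zero if some $c_i\notin b$.

**Proposition 5.7.** *The series $F_p(b,c)$ is rational, and an automaton for it can be computed from $p$, $b$ and $c$.*

*Proof.* We proceed by induction on $p$, for all $b$ and $c$ at once. We may assume that every $c_i$ is in $b$.

For a primitive, the series is zero or consists of one tuple with coefficient $1$. For a choice,

$$
F_{p\oplus_rq}(b,c)=rF_p(b,c)+(1-r)F_q(b,c).
$$

For the next two cases, we split the event according to the shapes $d=\beta(T_p)$ and $e=\beta(T_q)$, and use independence. Writing $I_d=\{i\mid c_i\in d\}$,

$$
F_{p\mathbin{\&}q}(b,c)=\sum_{d\cup e=b}F_p(d,c|_{I_d})\otimes F_q(e,c|_{I\setminus I_d}).
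$$

Writing $\kappa_i=\operatorname{mid}(d,e;\pi_i,\rho_i)$,

$$
F_{p;q}(b,c)=\sum_{de=b}F_p\big(d,(\pi_i,\kappa_i)_{i\in I}\big)\;F_q\big(e,(\kappa_i,\rho_i)_{i\in I}\big).
$$

The convolution is correct because different factorisations of $\bar w$ describe disjoint events.

For $p^*$, we build an automaton that guesses the packets in (1) forwards and checks them at each step. For a shape $A$, let $I(A)=\{i\mid c_i\notin A\}$. These are the wires that are still in the loop. A state is a triple $(P,A,\bar\kappa)$, where $P$ and $A$ are shapes and $\bar\kappa\in\mathrm{Pk}^{I(A)}$. The initial state is $(1,1,(\pi_i)_{i\in I(1)})$.

If $I(A)=\emptyset$, the state has no outgoing edges, and its final weight is $\lambda^\beta_p(P,A;b)$ from Lemma 3.3.

Otherwise its final weight is $0$. Given a shape $d$, put $P'=Pd$ and $A'=A\cup P'$. There is one outgoing edge for each $d$ and each $\bar\kappa'\in\mathrm{Pk}^{I(A)}$ such that, for all $i\in I(A)$:

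1. $(\pi_i,\kappa'_i)\in P'$ and $\kappa_i=\operatorname{mid}(P,d;\pi_i,\kappa'_i)$;
2. if $c_i\in P'$, then $\kappa'_i=\rho_i$.

This edge leads to $(P',A',\bar\kappa'|_{I(A')})$. Its label is $F_p(d,(\kappa_i,\kappa'_i)_{i\in I(A)})$, which is rational by the induction hypothesis.

Call a path from the initial state *complete* if it ends in a state with $I(A)=\emptyset$. Fix a sequence of shapes $d_1,d_2,\dots$, and consider the complete paths that follow an initial segment of it. After $j$ edges, such a path has $P=P_j$ and $A=P_0\cup\dots\cup P_j$. If some $c_i$ lies in no $P_j$, there is no such path.

Otherwise, let $n_i$ be least with $c_i\in P_{n_i}$, and let $N$ be the largest $n_i$, or $0$ if $I$ is empty. A complete path must have length $N$, and wire $i$ takes part in exactly its first $n_i$ edges. Condition 2 forces the last packet of wire $i$ to be $\rho_i$, and condition 1 then forces the earlier ones to be those of (1). Conversely, the packets of (1) satisfy both conditions. So there is exactly one such complete path.

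The event defining $F_{p^*}(b,c)(\bar w)$ is therefore a disjoint union, indexed by the complete paths and the factorisations of $\bar w$ along their edges. For a path of length $N$, the corresponding event is an intersection of $N+1$ conditions. For each $j\le N$, the copy $(T_j,S_j)$ must have the shape and the selected words prescribed by the $j$-th edge. The remaining copies must bring the total shape to $b$.

These conditions are independent. Their probabilities are the coefficients of the edge labels and the final weight. Hence the automaton computes $F_{p^*}(b,c)$. ∎

**Theorem 5.8.** *Given two programs, it is decidable whether at least one of them is single-valued and, if so, whether they are equivalent.*

*Proof.* Test both programs by Proposition 5.5. If exactly one is single-valued, they are not equivalent.

Suppose that both are. For a shape $b$, let $c_b$ be the query that lists all the pairs in $b$. Almost surely, each nonempty entry of $T_p$ consists of its selected word. So $F_p(b,c_b)(\bar w)$ is the probability that $T_p$ is the matrix of shape $b$ with singleton entries $\bar w$. These countably many matrices carry all the probability, and the same holds for $q$.

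By Proposition 3.2, $p\equiv q$ if and only if $F_p(b,c_b)=F_q(b,c_b)$ for each of the finitely many shapes $b$. These series have coefficients at most $1$, so Proposition 5.7 and Lemma 5.3 decide the equalities. ∎

**Remark 5.9.** Theorems 4.1 and 5.8 leave open the case where each entry has at most $k$ words, for a fixed $k\ge2$. Our argument does not cover it, because shapes do not reveal whether two routes have written the same word.

## 6 While Programs

A program is *guarded* if it is built from primitives by sequencing, probabilistic choice, conditionals and while loops. It may use $\mathsf{dup}$ freely.

**Corollary 6.1.** *It is decidable whether a guarded program is equivalent to an arbitrary program.*

*Proof.* We show by induction that each row of the matrix of a guarded program contains at most one triple. This is clear for primitives, products and choices. Each row of a conditional comes from just one branch. In a while loop, a packet follows at most one trajectory, and it is output only at the first step where it fails the guard. Guarded programs are thus single-valued, and Theorem 5.8 applies. ∎

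The appeal to multitape automata is unavoidable, even for guarded programs. A *deterministic $k$-tape automaton* has an initial state $z_0$ and a final state $z_f$ without outgoing transitions. Every other state $z$ has a tape $\theta(z)$ from which it reads, and partial transitions $\delta(z,x)$ for letters $x\in\Sigma$. It accepts the tuples spelled by paths from $z_0$ to $z_f$. End markers are treated as letters.

**Proposition 6.2.** *Equivalence of deterministic multitape automata reduces to equivalence of guarded programs.*

*Proof.* Give the two automata the same final state and otherwise disjoint states. Use three fields: $\mathit{tape}$, $\mathit{state}$ and $\mathit{letter}$. For $x\in\Sigma$, let $p_x$ branch on the current state $z$. It drops the packet if $\delta(z,x)$ is undefined, and otherwise runs

$$
\big(\mathsf{if}\ \mathit{tape}=\theta(z)\ \mathsf{then}\ (\mathit{state}\leftarrow z_f;\ \mathit{letter}\leftarrow x;\ \mathsf{dup})\ \mathsf{else}\ \mathsf{skip}\big);\ \mathit{state}\leftarrow\delta(z,x).
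$$

Let $G$ choose uniformly among the $p_x$, and fix a letter $x_0$. Encode each automaton as

$$
\mathit{state}\leftarrow z_0;\ \big(\mathsf{while}\ \neg(\mathit{state}=z_f)\ \mathsf{do}\ G\big);\ \mathit{letter}\leftarrow x_0 .
$$

All packets share the coins, so they all follow the same path of the automaton. By determinism, an accepted tuple $\bar w$ has exactly one path, which is taken with probability $|\Sigma|^{-\sum_i|w_i|}$. In that event, each packet with $\mathit{tape}=i$ records $w_i$, in an encoding that does not depend on the automaton. If no accepting path is taken, the matrix is empty. The two matrices therefore have the same law exactly when the automata accept the same tuples. ∎

Proposition 6.2 is in the spirit of the correspondence between multitape automata and program schemes observed by Luckham, Park and Paterson [9].

## References

[1] C. J. Anderson, N. Foster, A. Guha, J.-B. Jeannin, D. Kozen, C. Schlesinger and D. Walker. NetKAT: semantic foundations for networks. POPL 2014.

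[2] M. Blattner and T. Head. Single-valued a-transducers. *Journal of Computer and System Sciences* 15, 1977.

[3] F. Bonchi, A. Di Giorgio and E. Di Lavore. A diagrammatic algebra for program logics. arXiv:2410.03561, 2024.

[4] N. Foster, D. Kozen, K. Mamouras, M. Reitblatt and A. Silva. Probabilistic NetKAT. ESOP 2016.

[5] S. Eilenberg. *Automata, Languages, and Machines*, Volume A. Academic Press, 1974.

[6] T. V. Griffiths. The unsolvability of the equivalence problem for Λ-free nondeterministic generalized machines. *Journal of the ACM* 15, 1968.

[7] T. Harju and J. Karhumäki. The equivalence problem of multitape finite automata. *Theoretical Computer Science* 78, 1991.

[8] D. M. Kahn. Undecidable problems for probabilistic network programming. MFCS 2017.

[9] D. C. Luckham, D. M. R. Park and M. S. Paterson. On formalised computer programs. *Journal of Computer and System Sciences* 4, 1970.

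[10] E. L. Post. A variant of a recursively unsolvable problem. *Bulletin of the American Mathematical Society* 52, 1946.

[11] M. P. Schützenberger. Sur les relations rationnelles. In *Automata Theory and Formal Languages*, LNCS 33, 1975.

[12] S. Smolka, P. Kumar, N. Foster, D. Kozen and A. Silva. Cantor meets Scott: semantic foundations for probabilistic networks. POPL 2017.

[13] S. Smolka, D. Kahn, P. Kumar, N. Foster, D. Kozen and A. Silva. Probabilistic program equivalence for NetKAT. arXiv:1707.02772, 2017.

[14] S. Smolka, P. Kumar, D. M. Kahn, N. Foster, J. Hsu, D. Kozen and A. Silva. Scalable verification of probabilistic networks. PLDI 2019.

[15] J. Worrell. Revisiting the equivalence problem for finite multitape automata. arXiv:1303.6704, 2013.

## A Appendix to Section 3

*Proof of Proposition 3.2.* Products, countable unions and the action are measurable. Indeed, membership of a given element in the result is a countable union of finite intersections of basic events.

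We prove the first claim by induction on $p$, for all $a$. Primitives and choices are immediate from the definitions. For $p\mathbin{\&}q$, we have $a(T_p\cup T_q)=aT_p\cup aT_q$, a union of independent sets with the required laws.

For $p;q$, we have $a(T_pT_q)=(aT_p)T_q$. Since $T_q$ is independent of $aT_p$, the conditional law of this set given $aT_p=b$ is the law of $bT_q$, namely $[\![q]\!](b)$.

For $p^*$, the same argument shows that $c_n=aT_1\cdots T_n$ is a Markov chain with kernel $[\![p]\!]$, starting from $a$. The union of the $c_n$ is $aT_{p^*}$.

It follows that programs whose matrices have the same law are equivalent. Conversely, take $a_0=\{\pi\pi\mid\pi\in\mathrm{Pk}\}$. Then $w\in T_{\pi\rho}$ if and only if $\pi w\rho\in a_0T$. So $T$ is a measurable function of $a_0T$, and $[\![p]\!](a_0)$ determines the law of $T_p$. ∎

*Proof of Lemma 3.3.* We first compute $\lambda^\varphi_p$ from the law of $\varphi(T_p)$. Consider the finite Markov chain that moves from $(P,A)$ to $(Pd,\,A\cup Pd)$, with $d$ distributed as $\varphi(T_p)$. Its second component never decreases, so it is constant on each bottom strongly connected component. The chain reaches such a component almost surely.

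Thus $\lambda^\varphi_p(P,A;b)$ is the probability of reaching, from $(P,A)$, a bottom component on which this constant is $b$. Reachability probabilities in a finite Markov chain with rational transition probabilities are rational, and are computed by solving a linear system.

The law of $\varphi(T_p)$ is now obtained by induction on $p$. For primitives it is a point mass. For $\&$, sequencing and choice, it is a finite computation from the laws of the two components. For the star, $\Pr[\varphi(T_{p^*})=b]=\lambda^\varphi_p(1,1;b)$. ∎

## B Appendix to Section 5

*Proof of Lemma 5.3.* Subdivide the edges of each automaton so that each edge writes one letter on one wire, or writes nothing. Delete the edges of weight zero. Then delete the states that lie on no path from the initial state to a state of positive final weight. If nothing remains, the series is zero.

Let $Z$ be the matrix of weights of the edges that write nothing. Every entry of $Z^*=\sum_nZ^n$ is finite. Otherwise, we could precede and follow the silent paths of infinite total weight by two fixed paths, and obtain an infinite coefficient of the series. Hence $Z^*=(1-Z)^{-1}$ is a computable nonnegative rational matrix.

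Replace the matrix $N_x$ of each letter-and-wire pair $x$ by $Z^*N_x$, and the final vector $\eta$ by $Z^*\eta$. This removes the silent edges and preserves the series. If there are no wires, it remains only to compare two rational numbers.

Otherwise, replace the final weights by edges that write a fresh end marker on the first wire and lead to a new accepting state. Multiply all edge weights of both automata by a common denominator $D$. The coefficient of a tuple of total length $n$, marker included, is multiplied by $D^n$ in both series, so the answer is unchanged. The weights are now natural numbers.

Let $m\ge1$ bound these weights, and replace each state $z$ by copies $(z,1),\dots,(z,m)$. Replace an edge of weight $e$ from $z$ to $z'$ by edges from every $(z,j)$ to $(z',1),\dots,(z',e)$. Start in one copy of the initial state and accept in all copies of the accepting state. Coefficients have become numbers of accepting runs, and Theorem 5.2 applies. ∎
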